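\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fp}{\mathbf{p}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{tRS eigenfunctions via rotation of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koroteev and Zeitlin that normalized
K-theoretic vertex functions of cotangent bundles to partial flag varieties
diagonalize all trigonometric Ruijsenaars-Schneider (tRS) Hamiltonians. Kernel
identities and adjoint difference operators are replaced by an identity in two
variables and a cyclic rotation of the integration variables. A similar argument
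derives the tRS equations from the quantum Knizhnik-Zamolodchikov (qKZ) equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Givental and Lee \cite{GL} found that K-theoretic counts of curves in flag
varieties solve the difference Toda chain. In Okounkov's theory of quasimaps to
Nakajima varieties \cite{Ok} the corresponding generating series are the vertex
functions. Koroteev and Zeitlin \cite[Theorems 4.8, 4.9]{KZ} proved that for the
cotangent bundle to any partial flag variety these series, and the contour
integrals representing them, are joint eigenfunctions of the tRS (Macdonald)
operators in the equivariant parameters. These equations have since been used to
prove 3d mirror symmetry of vertex functions \cite{Di,BD}.

The proof in \cite{KZ} starts from a kernel identity for each Hamiltonian, quoted
from \cite{HR}. It degenerates this identity to unequal numbers of variables,
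computes the adjoints of the Hamiltonians, and follows the eigenvalues from node
to node of the quiver. The method goes back to Mimachi and Noumi \cite{MN}; see
also \cite{NS}. The shortest derivation of the kernel identity known to us uses
the Cauchy determinant \cite{KN}, and others can be found in \cite{MO}. For
complete flags Tamagni \cite{Ta} gave a geometric proof of the theorem, in which
a wall-crossing formula takes the place of the kernel identity.

Our aim is to show that the theorem needs none of these computations. We attach
an integral to every word in $n$ letters. The vertex function corresponds to the
sorted word, and the $r$-th Hamiltonian moves its last $r$ letters to the front.
The integrals obey commutation relations and two cubic relations, the latter
coming from one identity in two variables, and they are invariant under rotation
up to a constant. These rules force all the integrals to be proportional, which
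is the eigenfunction property for all $r$ at once. No coefficients have to be
followed, because the eigenvalues can be read off afterwards from a leading term.

Each tool has a history. Our sums over orderings are shuffle products of
Feigin-Odesskii type, and the cubic relations are the quantum Serre relations,
which are known to hold in shuffle algebras \cite{En}. Rotation of integration
variables is standard for hypergeometric solutions of qKZ equations \cite{TV}.
The reduction of words imitates the uniqueness proof for the Ocneanu trace
\cite{Jo}; for two letters it has an explicit form in Lusztig's canonical basis
of type $A_2$ \cite{Lu}. Specialized vertex functions appear as traces on Coulomb
branch algebras in \cite{DKK}. What we believe to be new is the derivation of the
tRS equations from the uniqueness of a trace on words.

Section \ref{Sec:V} recalls the vertex functions and their integral form.
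Section \ref{Sec:tRS} proves the main result, Theorem \ref{Th:main}; its only
outside input is the localization formula for the vertex. Section \ref{Sec:qKZ}
is not needed for that result. There we use sums over orderings to reprove the
qKZ/tRS correspondence \cite[Theorem 5.10]{KZ}, without the transfer matrices
and spectral identities of \cite{KZ,ZZ}. We do not discuss the application of
the two theorems to relative insertions in \cite[Section 5.4]{KZ}.

\section{Vertex Functions}\label{Sec:V}

Fix integers $0=v_0\le v_1\le\dots\le v_n=N$. They label the cotangent bundle to
the variety of flags of dimensions $v_1,\dots,v_{n-1}$ in $\mathbb{C}^N$. Let
$0<|q|<1$, and let the equivariant parameters $a_1,\dots,a_N$ and $t=q/\hbar$ be
generic. We write $[k]=1+t+\dots+t^{k-1}$, $[k]!=[1]\cdots[k]$, and
\begin{equation}\label{eq:gh}
\varphi(b)=\prod_{i\ge0}(1-q^ib),\quad
h(b)=\frac{\varphi(tb)}{\varphi(b)},\quad
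g(b)=\frac{1-tb}{1-b},\quad\text{so that}\quad h(b)=g(b)h(qb).
\end{equation}

\subsection{The integral}
Introduce variables $s_{m,k}$ with $1\le m\le n$ and $1\le k\le v_m$, and call
$m$ the \emph{level} of $s_{m,k}$. The variables of level $n$ are $s_{n,k}=a_k$,
and the others are integration variables. Let $z_1,\dots,z_{n-1}$ be the shifted
K\"ahler parameters, denoted $z^\sharp_m$ in \cite{KZ}, and let $\zeta_n$ be one
more parameter. Variables and parameters come with chosen logarithms, and we
define $\zeta_m$ by $\log\zeta_m=\log\zeta_{m+1}-\log z_m$. Put
\begin{equation}\label{eq:Phi}
\Phi=\chi\prod_{m=1}^{n-1}
\frac{\prod_{k,l}h(s_{m,k}/s_{m+1,l})}{\prod_{k\ne l}h(s_{m,k}/s_{m,l})},
\qquad
\chi=\prod_{k}e^{\frac{\log\zeta_n\log a_k}{\log q}}
\prod_{m<n}\prod_k e^{-\frac{\log z_m\log s_{m,k}}{\log q}}.
\end{equation}
Up to a constant, the function considered in \cite[Theorem 4.8]{KZ} is
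\begin{equation}\label{eq:V}
\V=\int_C\Phi\,d\mu,\qquad
d\mu=\prod_{m<n}\prod_k\frac{ds_{m,k}}{2\pi i\rho\,s_{m,k}},\qquad
\rho=\operatorname*{Res}_{b=1}h(b).
\end{equation}
The hypothesis made there is that $q$-shifts of $C$ meet no poles. Accordingly,
we call $C$ \emph{admissible} if no factor $h^{\pm1}$ of $\Phi$ has a pole on $C$
when an integration variable $s$ is replaced by $q^\tau s$, $-1\le\tau\le1$. For
noncompact $C$ it is understood that the integrals converge and that such moves
create no boundary terms. In a factor $h(s/a_i)$, moving $a_i$ to $qa_i$ is the
same as moving $s$ to $s/q$. Hence the shifts $a_i\to qa_i$ may be applied under
the integral sign.

\subsection{Fixed points}
A torus fixed point $\fp$ is a chain of subsets of $\{a_1,\dots,a_N\}$ of sizes
$v_m$. Both $\Phi$ and the Hamiltonians are symmetric in the $a_k$, so we may
assume that the $m$-th subset is $\{a_1,\dots,a_{v_m}\}$. Let $m(k)$ be the least
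$m$ with $k\le v_m$. For $d\in\mathbb{Z}$ consider the rational function
$$
h_d(b)=\frac{h(q^{-d}b)}{h(b)}=t^d\,\frac{(\hbar/b;q)_d}{(q/b;q)_d},
\qquad (b;q)_d=\frac{\varphi(b)}{\varphi(q^db)}.
$$
The localization formula \cite{KPSZ}, \cite[Theorem 3.1]{KZ} expresses the vertex
function at $\fp$ as
\begin{equation}\label{eq:Vp}
V_\fp=\sum_{d_{m,k}\in\mathbb{Z}}\ \prod_{m=1}^{n-1}z_m^{\sum_kd_{m,k}}\,
\frac{\prod_{k\le v_m,\ l\le v_{m+1}}h_{d_{m,k}-d_{m+1,l}}(a_k/a_l)}
{\prod_{k,l\le v_m,\ k\ne l}h_{d_{m,k}-d_{m,l}}(a_k/a_l)},\qquad d_{n,k}=0.
\end{equation}
The symbol $\{b\}_d$ of \cite{KZ} equals $(-t^{-1/2})^dh_d(b)$, and the extra
powers are absorbed by the shift of the K\"ahler parameters. Since $h_d(1)=0$ for
$d<0$, only the terms with $d_{m,k}\ge d_{m+1,k}$ survive. Thus $V_\fp$ is a power
series in $z$ with constant term $1$.

Take the ratios $b_{m,k}=s_{m,k}/s_{m+1,k}$ as coordinates. Let $C_\fp$ be the
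union of a small torus $|b_{m,k}-1|=\epsilon$ and all its translates by integer
powers of $q$ in each coordinate. This contour is unchanged when any $s_{m,k}$ or
$a_k$ is multiplied by $q^{\pm1}$. Integrals over $C_\fp$ are understood as formal
series in $z$.

\begin{proposition}\label{Prop:res}
For $C=C_\fp$ the integral \eqref{eq:V} is the normalized vertex function
$$
\V=A_\fp V_\fp,\qquad
A_\fp=\prod_{k=1}^Ne^{\frac{\log\zeta_{m(k)}\log a_k}{\log q}}
\prod_{m(k)<m(l)}h(a_k/a_l).
$$
\end{proposition}

\begin{proof}
The tori are centered at the points $s_{m,k}=q^{-d_{m,k}}a_k$. Near them only the
factors $h(b_{m,k})$ can be singular. Their poles are simple, and the residue of
$h(b)\,db/(\rho b)$ at $b=q^{-d}$ is $h_d(1)$. The product of the other factors
of $\Phi$ equals $A_\fp$ at $d=0$. So each torus contributes $A_\fp$ times the
corresponding term of \eqref{eq:Vp}.
\end{proof}

This is the statement of \cite[Theorem 4.9]{KZ}, with the diagonal zeros and
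poles in its normalizing factor cancelled against each other.

\section{Trigonometric RS Operators and Words}\label{Sec:tRS}

Let $p_i$ be the shift $a_i\to qa_i$, and let $p_I=\prod_{i\in I}p_i$. Since
$g(a_i/a_j)=(ta_i-a_j)/(a_i-a_j)$, the tRS Hamiltonians are
\begin{equation}\label{eq:T}
T_r=\sum_{\substack{I\subset\{1,\dots,N\}\\ |I|=r}}\
\prod_{i\in I,\ j\notin I}g(a_i/a_j)\ p_I,\qquad r=0,\dots,N.
\end{equation}
We use two elementary properties of $g$:
\begin{gather}
\sum_{\sigma\in\mathfrak{S}_k}\ \prod_{i<j}g(x_{\sigma(i)}/x_{\sigma(j)})=[k]!,
\label{eq:sym}\\
g(b/b')\,g(b')+g(b'/b)\,g(b)=t+g(b)\,g(b').\label{eq:key}
\end{gather}
The first is classical \cite[III.1]{Ma}. Its left side times the Vandermonde
determinant is an alternating polynomial of the same degree as that determinant,
so the left side is constant. For $x_1\ll\dots\ll x_k$ it tends to
$\sum_\sigma t^{\operatorname{inv}\sigma}=[k]!$. For the second, write
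$g=t+(1-t)f$ with $f(b)=1/(1-b)$. Then it follows from
$$
f(b/b')+f(b'/b)=1,\qquad f(b/b')f(b')+f(b'/b)f(b)=f(b)f(b').
$$

\begin{definition}
Let $\prec$ be a total ordering of all the variables $s_{m,k}$, including the
$a_k$. Its word is obtained by listing the variables in order and writing the
letter $F_m$ for each variable of level $m$. Its weight is
$$
c_\prec=\prod_{\substack{x\prec x'\\ \text{of the same level}}}g(x/x')
\prod_{\substack{y\prec x\\ y\text{ one level above }x}}g\bigl(x/(qy)\bigr).
$$
For a word $w$ containing each $F_m$ exactly $v_m$ times we set
$$
\br{w}=\sum_{\prec\text{ with word }w}\ \int_Cc_\prec\Phi\,d\mu,
$$
and we extend the bracket linearly. Here $C$ is admissible or $C=C_\fp$.
\end{definition}

The weight only shifts the arguments in $\Phi$. Put $\varepsilon(x,y)=1$ if
$x\prec y$ and $\varepsilon(x,y)=0$ otherwise. Then \eqref{eq:gh} gives
\begin{equation}\label{eq:cPhi}
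c_\prec\Phi=\chi\prod_{a_i\prec a_j}g(a_i/a_j)\cdot
\frac{\prod h\bigl(q^{-\varepsilon(y,x)}x/y\bigr)}
{\prod h\bigl(q^{\varepsilon(x,x')}x/x'\bigr)},
\end{equation}
where $x/y$ and $x/x'$ run over the arguments in the numerator and the
denominator of \eqref{eq:Phi}. So the integrand is regular on an admissible
contour. On $C_\fp$ only the tori with $d_{m,k}\ge d_{m+1,k}-1$ contribute, and
$\br{w}$ is $A_\fp$ times a well-defined Laurent series in $z$.

\begin{lemma}\label{Lem:T}
For $0\le r\le N$,
$$
\br{F_n^{\,r}\,F_1^{v_1}\cdots F_{n-1}^{v_{n-1}}\,F_n^{N-r}}
=[r]!\,[N-r]!\prod_{m<n}[v_m]!\cdot\zeta_n^{-r}\,T_r\V.
$$
\end{lemma}

\begin{proof}
Fix the set $\{a_i\}_{i\in I}$ occupying the first $r$ places. By \eqref{eq:sym},
summing over the orderings inside each block produces the factorials. The
remaining factors of $c_\prec$ are $\prod_{i\in I,\,j\notin I}g(a_i/a_j)$ and
$\prod_{i\in I}\prod_kg\bigl(s_{n-1,k}/(qa_i)\bigr)$. By \eqref{eq:gh} the last
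product equals $\zeta_n^{-r}(p_I\Phi)/\Phi$.
\end{proof}

We now list the relations between the brackets.

\begin{lemma}\label{Lem:rel}
i) Inside a bracket, $F_m$ commutes with $F_l$ for $|m-l|>1$, and the letters
$X=F_m$, $Y=F_{m+1}$ satisfy
\begin{equation}\label{eq:serre}
(1+t)\,XYX=t\,X^2Y+YX^2,\qquad (1+t)\,YXY=t\,XY^2+Y^2X.
\end{equation}
ii) For $m<n$ we have $\br{F_mw}=z_m\br{wF_m}$.
\end{lemma}

\begin{proof}
i) Reordering a few consecutive variables changes only the factors of $c_\prec$
that join two of them. Variables whose levels differ by more than one are joined
by no factor, which gives the commutation.

For the first relation in \eqref{eq:serre}, take $x,x'$ of level $m$ and $y$ of
level $m+1$, and put $b=x/(qy)$, $b'=x'/(qy)$. Summed over the two orders of
$x,x'$, the weights of $X^2Y$, $XYX$, $YX^2$ are
$$
1+t,\qquad g(b/b')g(b')+g(b'/b)g(b),\qquad (1+t)\,g(b)g(b').
$$
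So the relation is \eqref{eq:key}. For the second one, take $x$ of level $m$ and
$y,y'$ of level $m+1$, and put $b=x/(qy)$, $b'=x/(qy')$. The weights of $XY^2$,
$YXY$, $Y^2X$ are the same three expressions.

ii) Let the first variable $x$ have level $m<n$. Apart from $\chi$, the factors
of \eqref{eq:cPhi} containing $x$ are
$$
h(x/y),\qquad h(q^{-1}y'/x),\qquad h(qx/x')^{-1},\qquad h(x'/x)^{-1},
$$
where $y$, $y'$, $x'$ have levels $m+1$, $m-1$, $m$. The substitution $x\to x/q$
multiplies $\chi$ by $z_m$ and turns these factors into
$$
h(q^{-1}x/y),\qquad h(y'/x),\qquad h(x/x')^{-1},\qquad h(qx'/x)^{-1}.
$$
These are the factors for the ordering in which $x$ has been moved to the last
place. The substitution does not change the integral. For $C_\fp$ it permutes the
tori. For an admissible contour, every argument along the path $q^{-\tau}x$,
$0\le\tau\le1$, differs from the one in $\Phi$ by a factor $q^{\sigma}$ with
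$-1\le\sigma\le1$, so no pole is crossed.
\end{proof}

The next two statements concern words only.

\begin{lemma}\label{Lem:gather}
Modulo the relations in Lemma \ref{Lem:rel} i), every word in $F_1,\dots,F_n$ is
a $\mathbb{Q}(t)$-linear combination of words $uF_n^ku'$ in which $u$ and $u'$ do
not contain $F_n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put $X=F_{n-1}$, $Y=F_n$,
and let $\mathcal{S}$ be the span of the words $uY^ku'$. It contains $1$ and is
stable under left and right multiplication by $F_1,\dots,F_{n-1}$. So it suffices
to show that $Y^ku'Y\in\mathcal{S}$. By induction we may take $u'=u_1X^lu_2$,
where $u_1,u_2$ are words in $F_1,\dots,F_{n-2}$ and hence commute with $Y$. This
leaves the words $Y^kX^lY$.

For $l\ge2$ the first relation in \eqref{eq:serre} lowers $l$:
$$
t\,Y^kX^lY=(1+t)\,(Y^kX^{l-1}Y)X-(Y^kX^{l-2}Y)X^2.
$$
The case $l=0$ is clear. For $l=1$ put $w_j=Y^jXY^{k+1-j}$. The second relation
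in \eqref{eq:serre} says that $w_{j+1}-w_j=t(w_j-w_{j-1})$, so
$w_j-w_0=[j](w_1-w_0)$ for $0\le j\le k+1$. Hence $w_k=Y^kXY$ is a combination of
$w_0=XY^{k+1}$ and $w_{k+1}=Y^{k+1}X$, which lie in $\mathcal{S}$.
\end{proof}

\begin{proposition}\label{Prop:unique}
For every word $w$ containing each $F_m$ exactly $v_m$ times there is
$\lambda_w\in\mathbb{Q}(t)[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]$ such that
$$
\br{w}=\lambda_w\,\br{F_1^{v_1}\cdots F_n^{v_n}}
$$
for every linear functional $\br{\,\cdot\,}$ obeying the relations of Lemma
\ref{Lem:rel}.
\end{proposition}

\begin{proof}
For $n=1$ there is only one word. In general, Lemma \ref{Lem:gather} reduces us
to $w=uF_n^{v_n}u'$, and rotating $u'$ to the front reduces us to
$w=w'F_n^{v_n}$. The functional $w'\mapsto\br{w'F_n^{v_n}}$ obeys the same
relations for $n-1$ letters, because $F_1,\dots,F_{n-2}$ commute with $F_n$. The
claim follows by induction.
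\end{proof}

\subsection{tRS Difference Equations}
Let $S_r$ denote the $r$-th elementary symmetric polynomial.

\begin{theorem}\label{Th:main}
Let $\V$ be the integral \eqref{eq:V} over any admissible contour, or the
normalized vertex function $A_\fp V_\fp$ at any fixed point. Then
\begin{equation}\label{eq:main}
T_r\V=t^{-r(r-1)/2}\,
S_r\bigl(\zeta_{m(1)},\,t\zeta_{m(2)},\,\dots,\,t^{N-1}\zeta_{m(N)}\bigr)\,\V,
\qquad r=1,\dots,N.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:T}, applied for $r$ and for $0$, and by Proposition
\ref{Prop:unique}, we have $T_r\V=\lambda_r\V$. Here $\lambda_r$ depends neither
on the $a_k$ nor on the contour.

To find $\lambda_r$, take $\V=A_\fp V_\fp$, divide the equation by $A_\fp$, and
let all $a_k/a_{k+1}$ tend to $0$ in each coefficient of the series in $z$. Since
$h_d(0)=1$ and $h_d(\infty)=t^d$, the series $V_\fp$ and $p_IV_\fp$ have the same
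limit. It has constant term $1$ and can be cancelled. Since $h(0)=g(0)=1$ and
$g(\infty)=t$,
$$
\frac{p_IA_\fp}{A_\fp}\to\prod_{i\in I}\zeta_{m(i)},\qquad
\prod_{i\in I,\ j\notin I}g(a_i/a_j)\to t^{-r(r-1)/2}\prod_{i\in I}t^{i-1}.
$$
Summing over $I$ gives \eqref{eq:main}.
\end{proof}

\noindent\textbf{Remark.} The spectrum consists of $n$ geometric strings of
lengths $k_m=v_m-v_{m-1}$. In \cite{KZ} the strings are written in centered form.
To obtain that form, put $\tilde\zeta_m=t^{(v_{m-1}+v_m-N)/2}\zeta_m$. Then the
eigenvalue of $t^{-r(N-r)/2}T_r$ is $S_r$ evaluated at
$$
t^{(1-k_m)/2}\tilde\zeta_m,\quad t^{(3-k_m)/2}\tilde\zeta_m,\quad\dots,\quad
t^{(k_m-1)/2}\tilde\zeta_m,\qquad m=1,\dots,n.
$$
The list printed in \cite[Theorem 4.8]{KZ} has to be read with these
normalizations, and with $z_m=\zeta_{m+1}/\zeta_m$ in place of the inverse ratio.
These adjustments are forced: for $n=1$ one has $T_1\V=[N]\zeta_1\V$, and in
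general homogeneity gives $T_N\V=\zeta_n^N\prod_mz_m^{-v_m}\,\V$.

\subsection{Example for $T^*\mathbb{P}^1$}
Here $n=2$, $v_1=1$, $N=2$. With $X=F_1$ and $Y=F_2$ there are three words, and
$$
\br{XY^2}=(1+t)\V,\qquad \br{YXY}=\zeta_2^{-1}T_1\V,\qquad
\br{Y^2X}=z_1^{-1}(1+t)\V.
$$
The second relation in \eqref{eq:serre} is therefore the tRS equation
$T_1\V=(\zeta_1+t\zeta_2)\V$.

\section{From qKZ to tRS}\label{Sec:qKZ}

The passage from qKZ equations to Macdonald operators is due to Cherednik
\cite{Ch} and Kato \cite{Ka}, who used affine Hecke algebras; see also \cite{St}.
We treat the version for an arbitrary weight subspace given in \cite{ZZ} and
\cite[Theorem 5.10]{KZ}. Once more a Hamiltonian acts by rotation on a sum over
orderings, and that sum lies in a one-dimensional space. The sum is a form of the
Hecke symmetrizer, but no Hecke algebra theory is needed.

\subsection{Notations and Conventions}
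In this section $t=\kappa^2$ plays the role of $\hbar$ in \cite[Section 5]{KZ},
and $\zeta_1,\dots,\zeta_n$ are arbitrary twist parameters. Let
$W\subset(\mathbb{C}^n)^{\otimes N}$ be spanned by the standard basis vectors
$E_J$, $J=(j_1,\dots,j_N)$, in which each index $m$ occurs $k_m$ times. Let
$(\cdot,\cdot)$ be the bilinear form making the $E_J$ orthonormal. Denote by
$\ell(J)$ the number of inversions of $J$. By MacMahon's formula,
\begin{equation}\label{eq:Omega}
\Omega=\sum_J\kappa^{\ell(J)}E_J\in W\qquad\text{satisfies}\qquad
(\Omega,\Omega)=\sum_Jt^{\ell(J)}=\frac{[N]!}{\prod_m[k_m]!}.
\end{equation}
Define a symmetric operator $U$ on $\mathbb{C}^n\otimes\mathbb{C}^n$ by
$$
UE_{mm}=0,\qquad UE_{ml}=E_{lm}-\kappa E_{ml},\qquad
UE_{lm}=E_{ml}-\kappa^{-1}E_{lm}\qquad(m<l).
$$
It satisfies $\kappa U^2=-(1+t)U$. Let $U_j$ denote its action on the factors
$j,j+1$. The equation $U_j\psi=0$ says that creating an inversion in places
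$j,j+1$ multiplies a coordinate of $\psi$ by $\kappa$. Hence the common kernel of
the $U_j$ in $W$ is the line $\mathbb{C}\Omega$.

Put $\check R(b)=1+\kappa U/g(b)$. With $P$ the flip, $R=P\check R$ is the
trigonometric R-matrix of \cite[Proposition 5.1]{KZ}, written in the variable
$b=x^2$. It satisfies unitarity and the Yang-Baxter equation \cite{Ji}:
\begin{equation}\label{eq:YB}
\check R_j(b)\check R_j(1/b)=1,\qquad
\check R_j(b)\check R_{j+1}(bb')\check R_j(b')
=\check R_{j+1}(b')\check R_j(bb')\check R_{j+1}(b).
\end{equation}
With $Z=\operatorname{diag}(\zeta_1,\dots,\zeta_n)$, the qKZ equations for a
$W$-valued function $\Psi$ are
$$
p_i\Psi=R_{i,i-1}\Bigl(\frac{qa_i}{a_{i-1}}\Bigr)\cdots
R_{i,1}\Bigl(\frac{qa_i}{a_1}\Bigr)\,Z^{(i)}\,
R_{i,N}\Bigl(\frac{a_i}{a_N}\Bigr)\cdots
R_{i,i+1}\Bigl(\frac{a_i}{a_{i+1}}\Bigr)\Psi.
$$
Let $\pi E_{j_1\dots j_N}=\zeta_{j_N}E_{j_Nj_1\dots j_{N-1}}$. Collecting the
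flips, we rewrite the equations as
\begin{equation}\label{eq:qKZ}
p_i\Psi=\check R_{i-1}\Bigl(\frac{qa_i}{a_{i-1}}\Bigr)\cdots
\check R_1\Bigl(\frac{qa_i}{a_1}\Bigr)\,\pi\,
\check R_{N-1}\Bigl(\frac{a_i}{a_N}\Bigr)\cdots
\check R_i\Bigl(\frac{a_i}{a_{i+1}}\Bigr)\Psi.
\end{equation}

\subsection{Summing over orderings}
Let $\Psi$ be a solution and put $\Upsilon=(\Omega,\Psi)$. For each ordering
$\sigma=(\sigma_1,\dots,\sigma_N)$ of $1,\dots,N$ define $\Psi_\sigma$ by
$$
\Psi_{(1,\dots,N)}=\Psi,\qquad
\Psi_{\sigma'}=\check R_j(a_{\sigma_j}/a_{\sigma_{j+1}})\Psi_\sigma,
$$
where $\sigma'$ is $\sigma$ with places $j,j+1$ exchanged. This is consistent by
\eqref{eq:YB}.

\begin{lemma}\label{Lem:shift}
Let $0\le r\le N$, and let $I$ be the set of the last $r$ entries of $\sigma$.
Then $p_I\Upsilon=(\Omega,\pi^r\Psi_\sigma)$.
\end{lemma}

\begin{proof}
The case $r=0$ holds because each $U_j$ is symmetric and kills $\Omega$. Equation
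\eqref{eq:qKZ} says that $p_i\Psi_{(i,\tau)}=\pi\Psi_{(\tau,i)}$, where $\tau$
lists the indices other than $i$ in increasing order. Since
$\pi\check R_j=\check R_{j+1}\pi$ for $j\le N-2$, and reordering $\tau$ does not
involve $a_i$, this holds for every order of $\tau$. Applying it $r$ times gives
$\pi^r\Psi_\sigma=p_I\Psi_{\tilde\sigma}$, where $\tilde\sigma$ is $\sigma$ with
its last $r$ entries moved to the front. Now pair with $\Omega$.
\end{proof}

\begin{theorem}\label{Th:qKZ}
For $r=1,\dots,N$ we have $\kappa^{-r(N-r)}T_r\Upsilon=S_r\,\Upsilon$, where $S_r$
is evaluated at the strings
$\kappa^{1-k_m}\zeta_m,\kappa^{3-k_m}\zeta_m,\dots,\kappa^{k_m-1}\zeta_m$,
$m=1,\dots,n$.
\end{theorem}

\begin{proof}
Consider the vector
$$
\overline\Psi=\sum_\sigma\ \prod_{j<l}g(a_{\sigma_l}/a_{\sigma_j})\ \Psi_\sigma.
$$
Fix $j$ and pair each $\sigma$ with $\sigma'$. With
$b=a_{\sigma_j}/a_{\sigma_{j+1}}$, a pair contributes a scalar multiple of
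$$
\bigl(g(1/b)+g(b)\check R_j(b)\bigr)\Psi_\sigma=(1+t+\kappa U_j)\Psi_\sigma,
$$
and $U_j$ kills this vector. Hence $\overline\Psi\in\mathbb{C}\Omega$. By Lemma
\ref{Lem:shift} and \eqref{eq:sym},
$$
(\Omega,\pi^r\overline\Psi)=[r]!\,[N-r]!\;T_r\Upsilon.
$$
For $r=0$ this and \eqref{eq:Omega} give
$\overline\Psi=\prod_m[k_m]!\cdot\Upsilon\,\Omega$. Therefore
$$
T_r\Upsilon=\frac{\prod_m[k_m]!}{[r]!\,[N-r]!}\,(\Omega,\pi^r\Omega)\,\Upsilon.
$$

It remains to evaluate the constant. Write $J=J'J''$, where $J''$ consists of the
last $r$ entries, and suppose that $m$ occurs $r_m$ times in $J''$. A pair of
distinct entries, one from each part, is an inversion in exactly one of $J'J''$
and $J''J'$. So
$$
\ell(J'J'')+\ell(J''J')=2\ell(J')+2\ell(J'')+r(N-r)-\sum_mr_m(k_m-r_m).
$$
Summing over $J'$ and $J''$ by MacMahon's formula, we find that the constant is
$$
\kappa^{r(N-r)}\sum_{r_1+\dots+r_n=r}\ \prod_m\zeta_m^{r_m}\,
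\kappa^{-r_m(k_m-r_m)}\frac{[k_m]!}{[r_m]!\,[k_m-r_m]!},\qquad 0\le r_m\le k_m.
$$
By the Gauss binomial theorem the $m$-th factor is $S_{r_m}$ of the $m$-th
string, and the theorem follows.
\end{proof}

\end{document}
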